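\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\Lag}{\mathcal L}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\large CLASSIFICATION OF KNOTS UP TO ROTATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rotation, the generalized mutation of Anstee, Przytycki and Rolfsen, is known to preserve a few classical knot invariants. We ask for all of its invariants. Two knots whose determinants are not divisible by $9$ are related by rotations exactly when they have the same determinant, signature and Witt class of the linking form. The same is true for all knots after one square knot is added to each, and this summand cannot always be omitted. We also classify knots under orientation-preserving rotations, up to adding a common summand. The complete invariants are the Alexander polynomial, the algebraic concordance class, and those primary parts of the rational Blanchfield form that satisfy an explicit condition on abelian subfields.
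\end{abstract}

\section{Introduction}

A \emph{rotor} is a tangle with rotational symmetry, and a \emph{rotation} turns it over inside a knot. The idea goes back to Brooks, Smith, Stone and Tutte \cite{BSST}. Anstee, Przytycki and Rolfsen \cite{APR} used it to produce links with equal polynomials. Rotors of small order preserve the Jones, Homflypt and Kauffman polynomials.

For rotors of arbitrary order, Traczyk \cite{T} proved that orientation-preserving rotations keep the Alexander--Conway polynomial. D\c{a}bkowski, Ishiwata, Przytycki and Yasuhara \cite{DIPY} added the Tristram--Levine signatures, and showed that every rotation keeps the determinant and the signature. On the other hand, the homology of the double branched cover can change \cite{DIPY,P}. We ask where this list ends, that is, which knots can be joined by a sequence of rotations.

In Section 3 we treat arbitrary rotations. There is one further invariant, the Witt class of the linking form. Together with the determinant and the signature it is complete, apart from an exception at the prime $3$ (Theorem 3.1).

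In Section 4 we treat orientation-preserving rotations. They preserve the algebraic concordance class. They also preserve the $p$-primary part of the rational Blanchfield form whenever $t\mapsto t^{-1}$ acts as complex conjugation on the maximal abelian subfield of $\Q[t]/(p)$. Together with the Alexander polynomial, these invariants classify knots up to a common connected summand (Theorem 4.1).

In particular, a knot can be untied by rotations if and only if its determinant is $1$ and its signature is $0$. It can be untied by orientation-preserving rotations if and only if its Alexander polynomial is $1$. The last section shows that the exception at $3$ and the condition on abelian subfields both matter.

Our invariance proof builds on the decomposition under the cyclic group used in \cite{T,DIPY}. For Conway mutation, invariance of the algebraic concordance class is due to Kim and Livingston \cite{KL}. The converses start from the theorem of Naik and Stanford \cite{NS} on doubled-delta moves, and use Kneser's method of neighbouring lattices. Section 5 uses the Lagrangians of Dymara, Januszkiewicz and Przytycki (see \cite{P}).

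Two limitations should be stated. We allow rotors of all orders, and do not classify knots under rotations of a fixed order. In the oriented case we do not determine, in general, when the common summand can be dropped.

\section{Definitions and basic properties of rotors}

Let $n\ge3$, and let $B\subset S^3$ be a round ball whose equator lies in the projection sphere. Choose disjoint arcs $e_j$, $j\in\Z_n$, on the equator so that the turn by $2\pi/n$ about the vertical axis sends $e_j$ to $e_{j+1}$. Put $E=\bigcup e_j$.

An \emph{$n$-rotor} is a tangle $R\subset B$ with $\partial R=\partial E$ that is invariant under this turn. Let $d$ be the half-turn about the diameter through the midpoint of $e_0$, so that $d(e_j)=e_{-j}$. If $K=R\cup S$ is a knot, the outside tangle $S$ is the \emph{stator}, and $K'=d(R)\cup S$ is a \emph{rotant} of $K$. It is again a knot \cite[Theorem 2.1]{DIPY}. The rotation is \emph{orientation-preserving} if $K$ is oriented and inputs and outputs alternate along the equator. Then $K'$ is oriented so as to agree with $S$.

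We write $K\sim K'$ if the knots are joined by a finite sequence of rotations, and $K\sim_+K'$ if all of these are orientation-preserving. Both relations are compatible with connected sum, since a summand can be placed in the stator.

Suppose that a ball meets a knot in the edges of three trivial bands. Replace them by three other bands with the same ends. We call this a \emph{Brunnian band move} if the old and new configurations become isotopic, relative to the boundary, when any one band is deleted. The delta move performed on three bands is an example. When the two edges of each band are oppositely oriented, this example is the \emph{doubled-delta move}.

\begin{theorem}
Every Brunnian band move is a rotation of order $13$. If the two edges of each band are oppositely oriented, the rotation is orientation-preserving.
\end{theorem}

\begin{proof}
Let $D\subset B$ be a flat central disk with $13$ radial bands, the $j$th of which ends in $e_j$. Take a tripod that runs slightly above $D$, from near the centre along the bands $0,2,6$, and lands on them at three different distances from the centre. After a small perturbation its $13$ turned copies are disjoint. Let $B_i$, $i\in\Z_{13}$, be thin neighbourhoods of these copies. The ball $B_i$ meets $D$ in trivial segments of the bands $i,i+2,i+6$.

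Identify the ball of the given move with $B_0$, matching the bands. In the oriented case we can also match the orientations with that of $\partial D$, turning a band over about its core if necessary. Perform the move in $B_0$ and in all its turned copies. The part of the boundary of the resulting surface that lies off $E$ is a rotor $R$.

Put $J=\{0,1,2,3,6,11\}$. If only the bands in $J$ are kept in $D$, its boundary off $E$ consists of six arcs, each passing once through $B_0$. Lowering the tripod into $D$ shows that these arcs form a product between $\partial B_0$ and $\partial B$. Hence the knot before the move is the union of these six arcs with a tangle outside $B$. Add to that tangle a small cap parallel to $e_j$ for each $j\notin J$, and call the result $S$.

In $R\cup S$ and in $d(R)\cup S$, a capped band can be retracted along itself into the central disk. Every copy of the move involving that band can then be undone. The copies in $R$ involve the triples $\{i,i+2,i+6\}$, and those in $d(R)$ involve the triples $\{i,i+4,i+6\}$. The only $i\in J$ with $i+6\in J$ is $0$, and $2\in J$ while $4\notin J$. Thus only the copy in $B_0$ survives in $R\cup S$, and none survives in $d(R)\cup S$. These are the knots after and before the move.
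\end{proof}

Knots are S-equivalent if and only if their Blanchfield forms are isometric \cite{Tr}, and if and only if they are related by doubled-delta moves \cite[Theorem A]{NS}. This gives the following.

\begin{corollary}
If $K$ and $K'$ have isometric Blanchfield forms, then $K\sim_+K'$. In particular, by \cite{T}, $K$ can be untied by orientation-preserving rotations if and only if $\Delta_K=1$.
\end{corollary}

Next we describe the effect of a rotation on spanning surfaces. Put
\[
\Gamma=\Z[x]/(x^n-1)=H_0(E),\qquad \bar x=x^{-1},\qquad I=(x-1)\Gamma .
\]
We write $\ip{\ }{\ }$ for the standard inner product on $\Z^k$, and on $\Gamma$ in the basis $x^j$. Forms over a ring with involution are conjugate-linear in the first variable.

A symmetric diagram of $R$ gives a symmetric surface $F_R\subset B$ with boundary $R\cup E$, flat near $E$. We use a checkerboard colouring in the unoriented case and Seifert's algorithm in the oriented case. Choose $F_S$ similarly for the stator. Then $F=F_R\cup F_S$ spans $K$, and $F'=d(F_R)\cup F_S$ spans $K'$. Let $\theta$ denote the Gordon--Litherland form $\G$ \cite{GL} in the unoriented case and the Seifert form in the oriented case.

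Let $D_{\rm in}$ and $D_{\rm out}$ be flat disks with $n$ radial bands ending in $E$, inside and outside $B$. The groups
\[
P_R=H_1(F_R,E)=H_1(F_R\cup D_{\rm out}),\qquad
P_S=H_1(F_S,E)=H_1(D_{\rm in}\cup F_S)
\]
carry forms $\theta_R,\theta_S$. They have maps $\partial$ to $I$ that record how a cycle crosses $E$. The form $\theta_R$ is $\Z_n$-invariant, and $\partial:P_R\to I$ is $\Gamma$-linear.

\begin{lemma}
There are identifications
\begin{align*}
H_1(F)&=\{(z,y)\in P_R\oplus P_S:\partial z=\partial y\},&\theta_F&=\theta_R\oplus\theta_S,\\
H_1(F')&=\{(z,y)\in P_R\oplus P_S:\overline{\partial z}=\partial y\},&\theta_{F'}&=\theta_R^{T}\oplus\theta_S .
\end{align*}
\end{lemma}

\begin{proof}
The groups come from the exact sequences of $(F,E)$ and $(F',E)$. Compute linking numbers by counting crossings inside and outside the equator. This gives $\theta_F+\theta_{D_{\rm in}\cup D_{\rm out}}=\theta_R+\theta_S$, and the second term vanishes because that surface is flat. The map $d$ preserves linking numbers and conjugates $\partial$. It reverses the normal direction along $E$, so in the oriented case $d(F_R)$ must be reoriented, which transposes $\theta_R$.
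\end{proof}

\begin{lemma}
Let $O$ be a commutative $\Q$-algebra with involution. Suppose that $\Gamma\otimes O$ is a product of rings preserved by the involution, each of which is a field or a discrete valuation ring with a self-conjugate uniformizer. Then for every $a\in O$, the Hermitian forms $a\theta+\bar a\theta^T$ on $H_1(F)\otimes O$ and $H_1(F')\otimes O$ are isometric.
\end{lemma}

\begin{proof}
Put $P=P_R\otimes O$, $h=a\theta_R+\bar a\theta_R^T$ and $h'=a\theta_R^T+\bar a\theta_R$. The module $P$ is projective over $\Gamma\otimes O$, and it carries the Hermitian form
\[
H(y,z)=\sum_i h(x^iy,z)\,x^i .
\]

Over each factor of $\Gamma\otimes O$ this form has an orthogonal basis. Indeed, let $\pi$ be the uniformizer (or $1$ in a field), and scale a nonzero value of least valuation so that $H(y,z)=\pi^k$. One of $y,z,y+z$ then has square of valuation $k$, and it splits off.

Rescale the basis vectors by units so that $\partial$ takes on each of them the value $0$ or a power of $\pi$. Conjugation of coordinates in this basis is a bijection $j$ of $P$ with
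\[
H(jy,jz)=\overline{H(y,z)},\qquad \partial(jz)=\overline{\partial z},
\]
where the bar acts on both $\Gamma$ and $O$.

Let $\kappa$ conjugate the factor $O$ of $P_R\otimes O$. Then $h'(\kappa y,\kappa z)=\overline{h(y,z)}$. So $\kappa j$ is an $O$-linear isometry from $h$ to $h'$, and $\partial(\kappa jz)$ is obtained from $\partial z$ by replacing $x$ with $x^{-1}$. By Lemma 2.3, $\kappa j\oplus{\rm id}$ is the required isometry.
\end{proof}

Finally we record a supply of stators. Passing one band of a Seifert surface through another, or giving a band a full twist, adds an elementary symmetric matrix, with either sign, to the Seifert matrix. Identify $I$ with $\Z^{n-1}$ by the basis $x^j-1$, $j\ne0$.

\begin{lemma}
Let $A$ be an $m\times m$ Seifert matrix of a knot, and let $g:\Z^m\to I$ be linear. There is an oriented stator such that $D_{\rm in}\cup F_S$ has connected boundary, $P_S=\Z^m\oplus\Z^{n-1}\oplus I$, $\partial(y,u,v)=v$, and
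\[
\theta_S\big((y,u,v),(y',u',v')\big)=y^TAy'+\ip{u}{gy'}+\ip{u'}{gy+v}.
\]
\end{lemma}

\begin{proof}
For each $j\neq0$, attach to $D_{\rm out}$ an orientable band with one foot on each side of the $j$th radial band. Its core $u_j$ meets the cycle $x^j-1$ once and misses the other basic cycles. Add $m/2$ standard handles. With suitable signs, the intersection form of $D_{\rm in}\cup F_S$ is now the antisymmetrization of the displayed form. It is unimodular, so the boundary is connected. The remaining symmetric difference is removed by passing and twisting bands outside $B$.
\end{proof}

\section{Unoriented rotation and the Witt class}

For a nondegenerate integral lattice $L$ with dual $L^\#$, let $\lambda(L)$ be the linking form on $L^\#/L$. For any spanning surface $F$ of $K$, the form $\lambda_K=\lambda(\G_F)$ is the linking form of the double branched cover, up to a fixed sign convention \cite{GL}. Its order is the odd number $\det K$.

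Witt equivalence of linking forms is generated by passing to $U^\perp/U$ for an isotropic subgroup $U$. Each class has a unique anisotropic representative. We write $\Hyp(U)$ for the hyperbolic form on $U\oplus{\rm Hom}(U,\Q/\Z)$. Let $Q$ be the square knot, so that $\lambda_Q=\Hyp(\Z/3)$.

\begin{theorem}
For knots $K$ and $K'$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $K\#Q\sim K'\#Q$.
\item[\rm(ii)] $\det K=\det K'$, $\sigma(K)=\sigma(K')$, and $\lambda_K$ is Witt equivalent to $\lambda_{K'}$.
\end{enumerate}
If $9\nmid\det K$, or if the $3$-primary parts of $\lambda_K$ and $\lambda_{K'}$ are isometric, then these conditions are also equivalent to $K\sim K'$.
\end{theorem}

We use three standard facts about even lattices of odd determinant \cite{W,N}. Every linking form of odd order is presented by such a lattice. The linking form determines the signature modulo $8$. Two such lattices with isometric linking forms and equal signatures become isometric after hyperbolic planes are added.

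The theorem will follow from the next two statements.

\begin{proposition}
If $\lambda_K\cong\lambda_{K'}$ and $\sigma(K)=\sigma(K')$, then $K\sim K'$.
\end{proposition}

\begin{proof}
After adding trivial handles, we have Seifert surfaces for $K$ and $K'$ with isometric symmetrized Seifert forms. Add a trivial M\"obius band of the same handedness to each. This gives spanning surfaces $F,F'$ with $[\partial F]=2w$ and $[\partial F']=2w'$, where $w,w'$ are the cores of the new bands. It also gives an isometry $\psi:\G_F\to\G_{F'}$ with $\psi(w)=w'$.

We claim that $\psi$ is induced by a homeomorphism. It preserves the intersection form modulo $2$, which is $\G$ modulo $2$. Cap off both surfaces by disks. For closed non-orientable surfaces, every isomorphism of integral first homology that preserves this form is induced by a homeomorphism (a theorem of McCarthy and Pinkall; see \cite{GP}). By an isotopy we may assume that the homeomorphism matches the two disks and their orientations.

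Its restriction $F\to F'$ induces $z\mapsto\psi(z)+2\chi(z)w'$ for some functional $\chi$ with $\chi(w)=0$. Sliding the boundary circle along a simple closed curve $\gamma$ in the orientable part of $F$ induces $z\mapsto z\pm2(z\cdot\gamma)w$. The functionals $z\mapsto z\cdot\gamma$ generate all those vanishing on $w$, so $\chi$ can be removed. This proves the claim.

Thus $F$ and $F'$ are two embeddings of one disk with bands, and they have the same Gordon--Litherland form. We may assume that they agree on the disk. The cores of the bands form string links with the same pairwise linking numbers, so they are related by delta moves \cite[Theorem C]{NS}. The corresponding moves on bands preserve $\G$, and they are rotations by Theorem 2.1. Once the cores agree, the diagonal entries of $\G$ show that the bands have the same twisting.
\end{proof}

\begin{proposition}
Let $\F$ be the field $\F_p$ with $p\ge5$, or the field $\F_9$. Let $L$ be an even lattice of odd determinant, and let $\varphi,\varphi':L\to\F$ be surjective homomorphisms. Then there are rotant knots with linking forms $\lambda(\ker\varphi)$ and $\lambda(\ker\varphi')$.
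\end{proposition}

\begin{proof}
Let $p$ be the characteristic of $\F$ and put $n=|\F|-1$. Let $\mathfrak p$ be the kernel of a map $\Gamma\to\F$ that sends $x$ to a generator $\zeta$ of $\F^*$. Since $\zeta^{-1}$ is not a Galois conjugate of $\zeta$, we have $\bar{\mathfrak p}\ne\mathfrak p$. By the Chinese remainder theorem there is $w\in\Gamma$ such that
\[
\delta=1+2(2-x-x^{-1})(w+\bar w)\equiv p \pmod{\mathfrak p^2}.
\]
Adding a large multiple of $p^2$ to $w$ makes $\delta$ positive at all $n$th roots of unity. Then $C=\Gamma/(\delta)$ is finite, and both $2$ and $x-1$ are units in it. As $p\nmid n$, we have
\[
C=C_0\times C_1\times C_2,\qquad C_1=\Gamma/\mathfrak p,\quad C_2=\Gamma/\bar{\mathfrak p}.
\]
For the linking form $\beta(a,a')=\ip{a}{\delta^{-1}a'}$ on $C$, the factors $C_1,C_2$ are isotropic, dual to each other, and orthogonal to $C_0$. Let $c\in\Gamma$ represent $(1,0,1)$. Then $\bar c$ represents $(1,1,0)$.

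\emph{The knots.} Attach a M\"obius band of square $1$ to $D_{\rm in}$ in each gap between radial bands. Then $P_R=I\oplus\Gamma$. Passing one band through another changes the corresponding entry of $\G$ by $\pm2$. By making each pass in all $n$ turned positions, we obtain a rotor for which the square of $(v,r)$ is $4\ip{r}{cv}+\ip{r}{\delta r}$.

Let $(M,b)$ be an even lattice of odd determinant and let $f:M\to4I$ be linear. In a basis that is symplectic modulo $2$, we have $b=A+A^T$ for a Seifert matrix $A$. Take the stator of Lemma 2.5 with $g=-f/4$. By Lemma 2.3 the resulting knot has the form
\[
b(y,y)+2\ip{u}{2gy+v}+4\ip{r}{cv}+\ip{r}{\delta r}.
\]
Taking $v+2gy$ as a new variable, and then shifting $u$, splits off a unimodular summand. What remains is the lattice
\[
X_c=M\oplus\Gamma,\qquad b(y,y)+2\ip{r}{cf(y)}+\ip{r}{\delta r}.
\]
In the same way, after conjugating $r$, the rotant gives $X_{\bar c}$.

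\emph{The choice of $M$.} Let $L_0$ be an even lattice with $\lambda(L_0)=(C_0,-\beta)$. Put $M=L\oplus L_0^\#$, and let $\Sigma$ be its natural rational form. Identify the groups $C_1,C_2$ with $\F$. Since $4I$ maps onto $C$, the map
\[
M\to C,\qquad (y,z)\mapsto(z+L_0,\ \varphi'(y),\ \varphi(y))
\]
lifts to $f:M\to4I$. Set
\[
b=\Sigma+\ip{cf}{\delta^{-1}cf}=\Sigma+\ip{\bar cf}{\delta^{-1}\bar cf}.
\]
This form is integral by the choice of $L_0$. It is $2$-adically congruent to $\Sigma$ modulo $16$, so it is even and has odd determinant.

Completing the square shows that $X_c$ is obtained from the orthogonal sum $\ker\varphi\oplus L_0\oplus(\Gamma,\delta)$ by adjoining the graphs of the two isomorphisms
\[
L_0^\#/L_0\to C_0,\qquad L/\ker\varphi\to C_2 .
\]
The first graph is its own annihilator in $\lambda(L_0)\oplus C_0$, so that summand contributes nothing to $\lambda(X_c)$. The second graph $Z$ is isotropic in $\lambda(\ker\varphi)\oplus C_1\oplus C_2$ and pairs perfectly with the isotropic subgroup $C_1$. Therefore
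\[
\lambda(X_c)\cong Z^\perp/Z\cong(Z\oplus C_1)^\perp\cong C_1^\perp/C_1=\lambda(\ker\varphi).
\]
Exchanging $C_1$ and $C_2$ gives $\lambda(X_{\bar c})\cong\lambda(\ker\varphi')$.
\end{proof}

\begin{proof}[Proof of Theorem 3.1]
Rotations preserve the determinant and the signature \cite[Section 3]{DIPY}. By Lemma 2.4 with $O=\Q$, rotants have rationally congruent Gordon--Litherland forms. The two lattices thus have a common sublattice of finite index, so their linking forms are Witt equivalent. All three invariants allow a common summand to be cancelled. Hence (i) implies (ii), and so does $K\sim K'$.

For the converse, suppose that $\lambda_K$ has an isotropic subgroup $U$ isomorphic to the additive group of a field $\F$ as in Proposition 3.3. Present $\lambda_K$ by an even lattice $L_1$, and let $L_2\supset L_1$ be the even overlattice with $L_2/L_1=U$. Let $L=L_2\oplus H$, where $H$ is a sum of $[\F:\F_p]$ hyperbolic planes. Take $\varphi$ with kernel $L_1\oplus H$. Take $\varphi'$ vanishing on $L_2$ and on one of the two standard Lagrangians of $H$. Then
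\[
\lambda(\ker\varphi)=\lambda_K,\qquad \lambda(\ker\varphi')=U^\perp/U\oplus\Hyp(U).
\]
The rotants given by Proposition 3.3 have signature congruent to $\sigma(K)$ modulo $8$. We correct it by adding copies of the $(3,5)$ torus knot or of its mirror image, which have determinant $1$ and signature $\pm8$. By Proposition 3.2, $K$ is related by rotations to a knot with linking form $U^\perp/U\oplus\Hyp(U)$.

Repeating this with $U=\Z/p$, we replace each $p$-primary part with $p\ge5$ by its anisotropic representative plus copies of $\Hyp(\Z/p)$. The number of copies is fixed by the determinant. For $K\#Q$ the same can be done at $p=3$: take for $U$ the sum of an isotropic $\Z/3$ in the part being reduced and an isotropic $\Z/3$ in a summand $\Hyp(\Z/3)$. Proposition 3.2 now gives (i), and it gives $K\sim K'$ when the $3$-primary parts already agree. If $9\nmid\det K$, these parts are anisotropic, so they agree by (ii).
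\end{proof}

\section{Oriented rotation and the Blanchfield form}

Write $K\approx K'$ if $K\#J\sim_+K'\#J$ for some knot $J$. This is an equivalence relation. It is compatible with connected sum, and it allows common summands to be cancelled.

Let $p(t)$ be an irreducible factor of an Alexander polynomial. Call $p$ \emph{rigid} if it is symmetric and the involution $t\mapsto t^{-1}$ of the field $k=\Q[t]/(p)$ acts as complex conjugation on the maximal subfield of $k$ that is abelian over $\Q$. For example, $p$ is rigid if it has a root on the unit circle, while $t^2-3t+1$ is not rigid.

\begin{theorem}
We have $K\approx K'$ if and only if
\begin{enumerate}
\item[\rm(a)] $\Delta_K=\Delta_{K'}$;
\item[\rm(b)] $K$ and $K'$ are algebraically concordant;
\item[\rm(c)] for every rigid $p$, the $p$-primary parts of their rational Blanchfield forms are isometric.
\end{enumerate}
\end{theorem}

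If $\Delta_K$ is square-free, the symmetric primary parts are anisotropic, so (c) follows from (a) and (b).

Rigidity enters through the following observation. Suppose that $p$ is symmetric, and let $k_0$ be the largest subfield of $k$ that embeds in $\Q(\zeta_m)$. The simple factors of $k\otimes\Q(\zeta_m)$ correspond to the embeddings $k_0\to\Q(\zeta_m)$. The involution preserves a factor exactly when the embedding carries the involution of $k_0$ to complex conjugation. Hence
\begin{equation}\label{rigid}
p\text{ is rigid}\iff\text{for all $n$, the involution preserves every simple factor of }\Gamma\otimes k .
\end{equation}

It is convenient to use the variable $s=(1-t)^{-1}$ and the ring
\[
\Lambda=\Z[s,s^{-1},(1-s)^{-1}],\qquad \bar s=1-s .
\]
A \emph{Seifert lattice} is a free abelian group $L$ of finite rank with a form $\theta$ such that $\omega=\theta-\theta^T$ is unimodular. Every Seifert lattice comes from a knot. The formula $\theta(y,z)=\omega(y,Tz)$ defines an endomorphism $T$ whose adjoint is $1-T$. Conversely, such a pair $(\omega,T)$ defines a Seifert lattice. We let $s$ act on $L$ by $T$. The Hermitian form
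\[
h=(1-s)\theta+s\theta^T=\omega(\,\cdot\,,(T-s)\,\cdot\,)
\]
on the free module $L\otimes_\Z\Lambda$ presents the Blanchfield form $\Bl(L)$, up to a fixed unit factor. We say that such a Hermitian module is \emph{of Seifert type}.

We use the following classical facts \cite{Tr,L2,Mi}.
\begin{itemize}
\item Every Seifert lattice is S-equivalent to one with $\det\theta\ne0$. Two of the latter kind with isometric rational Blanchfield forms are rationally isometric.
\item Knots are algebraically concordant if and only if their rational Blanchfield forms are Witt equivalent.
\item Rational Blanchfield forms satisfy cancellation for orthogonal sums, and each Witt class has a unique anisotropic representative.
\end{itemize}
From now on we write the factors of $\Delta$ as monic polynomials in $\Z[s]$, namely as factors of the characteristic polynomial of $T$. By Corollary 2.2, $\approx$ is also a relation between the Blanchfield forms of knots.

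We specify a Hermitian form by its values on the diagonal, and abbreviate $[z]=z+\bar z$. Let $(M,h)$ be of Seifert type, let $f:M\to\Lambda^k$ be linear, and let $N$ be a $k\times k$ matrix over $\Lambda$ with $\det N\neq0$. Denote by $\lambda(M,f,N)$ the linking form presented by
\begin{equation}\label{X}
M\oplus\Lambda^k\oplus\Lambda^k,\qquad h(y,y)+[\ip{r}{f(y)+Nr'}] .
\end{equation}
A polynomial $q$ in place of $N$ means a scalar matrix. For $M=0$ and $k=1$ we call this linking form $\Hyp(q)$. Note that $\Hyp(\bar q)\cong\Hyp(q)$, and that each zero coordinate of $f$ splits a summand $\Hyp(q)$ off $\lambda(M,f,q)$.

\begin{lemma}
\begin{enumerate}
\item[\rm(i)] $\lambda(M,f,N)\cong\lambda(M,P(f+Ng),PNP')$ for every linear $g$ and all invertible $P,P'$.
\item[\rm(ii)] If $C$ is the companion matrix of a monic $q\in\Z[s]$ and $f=(f_i)$, then
\begin{align*}
\lambda(M,f,s-C)&\cong\lambda\big(M,\textstyle\sum s^{i-1}f_i,\ q\big),\\
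\lambda(M,f,\bar s-C)&\cong\lambda\big(M,\textstyle\sum\bar s^{\,i-1}f_i,\ \bar q\big).
\end{align*}
\item[\rm(iii)] Let $g:M\to\Lambda^j$ have an integer matrix. Give $M^+=M\oplus\Lambda^j\oplus\Lambda^j$ the form $h(y,y)+[\ip{u}{gy+sv}]$. Then $M^+$ is of Seifert type. If $f^+(y,u,v)=f_0(y)-f_1(v)$, then
\[
\lambda(M^+,f^+,N)\cong\lambda(M,f_0+s^{-1}f_1g,N).
\]
\item[\rm(iv)] If $q$ is coprime to $\bar q\det h$ in $\Q[s]$, there is an integer $m>0$ such that, for all $k$, the forms $\lambda(M,f,q)$ and $\lambda(M,f,\bar q)$ depend only on $f$ modulo $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is a change of the variables $r,r'$.

For (ii), the first basis vector together with all but the last column of $s-C$ is a basis. Modulo these columns, the $i$th basis vector is $s^{i-1}$ times the first, and the last column is $q$ times the first. So (i) reduces $N$ to ${\rm diag}(q,1,\dots,1)$ and $f$ to $(\sum s^{i-1}f_i,0,\dots,0)$. The extra coordinates form a unimodular summand. The second formula is proved in the same way.

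In (iii), a Seifert form for $M^+$ is given by the formula in Lemma 2.5. The substitution $v'=v+s^{-1}gy$, $u'=\bar su-f_1^*r$ splits off the unimodular summand $[\ip{u'}{v'}]$ and leaves the stated form.

For (iv), choose positive integers $m_1\in(q,\det h)$ and $m_2\in(q,\bar q)$, and put $m=m_1m_2$. Replace $f$ by $f+mf'$. Modulo $q$, the added term is divisible by $m_2\det h$. So by (i) we may assume that it contributes $[h(w(r),y)]$ to (\ref{X}), where $w:\Lambda^k\to m_2M$ is linear. Substituting $y'=y+w(r)$ restores the original expression, plus a term $m_2\ip{r}{Gr}$ with $G$ Hermitian. Since $m_2=[sm_2]$ and $m_2\in(q,\bar q)$, we can write $m_2=[zq]$ with $z\in\Lambda$. The extra term is then absorbed by replacing $r'$ with $r'+zGr$. The same $m$ works for $\bar q$.
\end{proof}

The next theorem constructs the rotors from which Theorem 4.1 will follow. We identify $\Gamma\otimes\Lambda$ with $\Lambda^n$, and the bar acts on both $x$ and $s$.

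\begin{theorem}
Let $n\ge3$, let $q\in\Z[s]$ be monic, and let $\alpha\in\Gamma[s]$. Let $M$ be of Seifert type and let $f:M\to I\otimes\Lambda$ be linear. Then there are orientation-preserving $n$-rotant knots with Blanchfield forms
\[
\lambda(M,\alpha f,q)\qquad\text{and}\qquad\lambda(M,\bar\alpha f,\bar q).
\]
\end{theorem}

\begin{proof}
Multiplying $f$ by a unit of $\Lambda$ changes neither form, so we may assume that its entries are polynomials in $s^{-1}$. Write $f=f_0+s^{-1}f_1$ with $f_0$ an integer matrix. Lemma 4.2(iii), with $g={\rm id}$, replaces $(M,f)$ by a pair of lower degree in $s^{-1}$ and preserves both forms. We may therefore assume that $f$ has an integer matrix. Take the stator of Lemma 2.5 with $g=f$.

Let $C$ be the companion matrix of $q$, of size $e$. Reduce $\alpha$ modulo $q$ to $\sum a_is^{i-1}$, where $a=(a_i)\in\Gamma^e$. Attach $e$ trivial handles to $D_{\rm in}$ in each gap between radial bands. Then $P_R=I\oplus\Gamma^e\oplus\Gamma^e$, with coordinates $(v,r,r')$. By passing bands through one another in all $n$ turned positions, arrange that the only nonzero blocks of $\theta_R$ are
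\begin{gather*}
\theta_R(r,r')=-\ip{r}{Cr'},\qquad \theta_R(r',r)=\ip{r}{(1-C)r'},\\
\theta_R(r,v)=\theta_R(v,r)=\ip{r}{va}.
\end{gather*}
By Lemma 2.3, the resulting knot has the Hermitian form
\[
h(y,y)+[\ip{u}{f(y)+sv}]+[\ip{r}{va+(s-C)r'}].
\]
For its rotant, $\theta_R$ is transposed and $v$ is conjugated in the last term. After replacing $x$ by $x^{-1}$ in the coordinates $r,r'$, that term becomes $[\ip{r}{v\bar a+(\bar s-C)r'}]$. By Lemma 4.2(ii) and (iii), the two Blanchfield forms are $\lambda(M,-s^{-1}\alpha f,q)$ and $\lambda(M,-s^{-1}\bar\alpha f,\bar q)$. The factor $-s^{-1}$ is a unit.
\end{proof}

The handles in one gap form a Seifert lattice $U\oplus U^*$ with $U=\Z[s]/(q)$. Its Blanchfield form is $\Hyp(q)$.

\begin{lemma}
Let $X$ be a Seifert lattice, and let $U\subset X$ be a $T$-invariant, $\omega$-isotropic, primitive subgroup. Put $W=U^\perp/U$, which is again a Seifert lattice. If $U\cong\Z[s]/(q)$ with $q$ monic, then
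\[
\Bl(X)\cong\lambda(M,\varphi,q)
\]
for some $M$ of Seifert type presenting $\Bl(W)$ and some $\varphi:M\to\Lambda$. If we assume only that $U\otimes\Q\cong\Q[s]/(q)$, the same holds after tensoring with $\Q$.
\end{lemma}

\begin{proof}
Choose a symplectic splitting $X=W\oplus U^*\oplus U$, and a basis of $U$ in which $T$ is the companion matrix $C$. The Hermitian form of $X$ has the shape
\[
h_W(y,y)+[\ip{r}{f(y)+(s-C)r'}]+\ip{r}{Gr}
\]
with $G$ Hermitian. The last term equals $[\ip{r}{sGr}]$. Add a unimodular summand $[\ip{u'}{v'}]$, and substitute $u'=u+r$ and $v'=v-sGr$. The sum becomes
\[
h_W(y,y)+[\ip{u}{v}]+[\ip{r}{f(y)+v-\bar sGu+(s-C)r'}].
\]
The first two terms define $M$, which is of Seifert type. Now apply Lemma 4.2(ii). In the rational case, do the same with a rational basis of $U$, and multiply $\varphi$ by an integer to clear denominators.
\end{proof}

\begin{proposition}
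If $K$ and $K'$ have isometric rational Blanchfield forms, then $K\approx K'$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $X$, $U\cong\Z[s]/(q)$ and $W$ be as in Lemma 4.4. Suppose that $q$ is coprime to $\bar q$ and to the characteristic polynomial of $T$ on $W$. We show that
\begin{equation}\label{split}
\Bl(X)\approx\Bl(W)\oplus\Hyp(q).
\end{equation}

Take $M,\varphi$ from Lemma 4.4 and $m$ from Lemma 4.2(iv). Choose a prime $n\equiv-1\pmod{8m}$. By quadratic reciprocity every prime $\ell\mid m$ is a square modulo $n$, while $-1$ is not. So a primitive $n$th root of unity over $\F_\ell$ is not conjugate to its inverse. Lifting idempotents and using the Chinese remainder theorem, we find an idempotent $e\in\Gamma/m\Gamma$ with $e\bar e=0$ that is nonzero modulo every prime $\ell\mid m$. Its augmentation is zero, so it lifts to some $\alpha\in I$.

Apply Theorem 4.3 with $f=\alpha\varphi$. Modulo $m$ we have $\alpha f=e\varphi$ and $\bar\alpha f=0$. An element of $SL_n(\Z)$ carries the unimodular vector $e$ to $(1,0,\dots,0)$ modulo $m$. By Lemma 4.2(i) and (iv), the two rotants have the Blanchfield forms
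\[
\Bl(X)\oplus\Hyp(q)^{n-1}\qquad\text{and}\qquad\Bl(W)\oplus\Hyp(q)^{n}.
\]
This proves (\ref{split}).

\emph{Step 2.} We may represent $K$ and $K'$ by two $T$-invariant unimodular lattices $L,L'$ in one rational space $(V,\omega,T)$. We reduce to the case in which $L/(L\cap L')$ is a simple $\Z[s]$-module.

If $L\neq L'$, choose $z\in L'$ such that $(L+\Z[s]z)/L$ is simple, and put
\[
L_0=(L+\Z[s]z)^\#,\qquad L_1=L_0+\Z[s]z .
\]
Then $L\cap L'\subset L_0\subset L$, the module $L/L_0$ is simple, and $L_1$ is integral. Also $L_1/L_0\cong(L+\Z[s]z)/L$, so $L_1$ is unimodular and $L\cap L_1=L_0$. Since $L_1\cap L'$ is strictly larger than $L\cap L'$, induction gives the reduction.

\emph{Step 3.} Let $L_0=L\cap L'$ and $L/L_0\cong\Z[s]/(\ell,q)$, where $\ell$ is prime and $q$ is monic and irreducible modulo $\ell$. Adding a large multiple of $\ell$ to the second coefficient of $q$, we make $q$ coprime to $\bar q$ and to the characteristic polynomial of $T$ on $V$. Put $U=\Z[s]/(q)$ and $Y_0=U\oplus\ell U^*\subset U\oplus U^*$. With respect to $\omega$,
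\[
L_0^\#/L_0=L/L_0\oplus L'/L_0,\qquad Y_0^\#/Y_0=\ell^{-1}U/U\oplus U^*/\ell U^* .
\]
Each is a sum of two dual isotropic submodules. An isomorphism $L/L_0\to\ell^{-1}U/U$ therefore extends to a $\Z[s]$-linear anti-isometry that also matches the second summands. Let $X\subset L_0^\#\oplus Y_0^\#$ be the preimage of its graph. Then $X$ is unimodular and $T$-invariant, so it is a Seifert lattice.

The subgroups $U$ and $\ell U^*$ are primitive and isotropic in $X$, and $\ell U^*\cong\Z[s]/(\bar q)$. Projection to $V$ identifies $U^\perp/U$ with $L$, and $(\ell U^*)^\perp/\ell U^*$ with $L'$. Applying Step 1 twice gives
\[
\Bl(L)\oplus\Hyp(q)\approx\Bl(X)\approx\Bl(L')\oplus\Hyp(q).
\]
Hence $K\approx K'$.
\end{proof}

\begin{proof}[Proof of Theorem 4.1]
First let $K$ and $K'$ be orientation-preserving rotants. Condition (a) is Traczyk's theorem \cite{T}. Lemma 2.4, with $O=\Q(s)$ and $a=1-s$, shows that their Hermitian forms are isometric over $\Q(s)$. Passing to a common sublattice over $\Lambda\otimes\Q$, we see that their rational Blanchfield forms are Witt equivalent. This is (b).

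For a rigid $p$, let $O$ be the completion of $\Q[s]$ at $p$. Here $\bar p=p$, since $\bar p=-p$ would make $1/2$ a root of a monic integer polynomial. The ring $\Gamma\otimes O$ is a product of discrete valuation rings with uniformizer $p$, and by (\ref{rigid}) the involution preserves each of them. Lemma 2.4 gives an isometry over $O$, and hence (c). All three conditions allow a common summand to be cancelled, so they follow from $K\approx K'$.

For the converse, let $X$ be a Seifert lattice and let $p$ be an irreducible factor of its Alexander polynomial that is not rigid. Suppose that $X\otimes\Q$ has an isotropic submodule isomorphic to $k=\Q[s]/(p)$. Let $U$ be its intersection with $X$, and put $W=U^\perp/U$. We claim that
\begin{equation}\label{shear}
\Bl(X)\approx\Bl(W)\oplus\Hyp(p).
\end{equation}

Take $M,\varphi$ from the rational case of Lemma 4.4. If $p$ is not symmetric, put $n=3$, $\alpha=1$ and $\beta=(x-1)\bar p$. If $p$ is symmetric, (\ref{rigid}) gives some $n\ge3$ and a primitive idempotent $e\in\Gamma\otimes k$ with $e\bar e=0$. It lies in $I\otimes k$, and we let $\alpha=\beta\in I[s]$ lift a nonzero integer multiple of $e$. In both cases
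\[
\alpha\beta\not\equiv0\pmod p,\qquad \bar\alpha\beta\equiv0\pmod{\bar p}.
\]

Apply Theorem 4.3 with $q=p$ and $f=\beta\varphi$. The nonzero vector $\alpha\beta\in k^n$ is carried to $(1,0,\dots,0)$ by elementary matrices, and these lift to $\Lambda\otimes\Q$. By Lemma 4.2(i), the Blanchfield forms of the two rotants are rationally isometric to
\[
\Bl(X)\oplus\Hyp(p)^{n-1}\qquad\text{and}\qquad\Bl(W)\oplus\Hyp(p)^n .
\]
Proposition 4.5 now gives (\ref{shear}).

Apply (\ref{shear}) to $K$, then to $W$, and so on for as long as possible. We reach a knot $K_0\approx K$ whose rational Blanchfield form is the sum of
\begin{itemize}
\item the rigid primary parts of the form of $K$;
\item the anisotropic representatives of its other symmetric primary parts;
\item copies of $\Hyp(p)$ for factors $p$ that are not rigid.
\end{itemize}
Do the same for $K'$. The first summands agree by (c) and the second by (b). The third then agree by (a). Proposition 4.5 completes the proof.
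\end{proof}

\section{Counterexamples}

We first show that the square knot cannot be removed from Theorem 3.1. Let $\nu(K)$ be the dimension of the first homology of the double branched cover with coefficients in $\F_3$. It is the nullity of $\G_F$ modulo $3$.

\begin{proposition}
If $\nu(K)\le1$ and $K\sim K'$, then $\nu(K')=\nu(K)$.
\end{proposition}

\begin{proof}
It suffices to treat one rotation. Reduce the groups and forms of Lemma 2.3 modulo $3$, and put $\Gamma_3=\Gamma/3\Gamma$. Define
\begin{align*}
Z&=\{z\in P_R:\partial z=0,\ \G_R(z,\cdot)=0\},\\
\Lag&=\{(\partial z,\eta)\in\Gamma_3^2:\G_R(z,\cdot)=\ip{\eta}{\partial\,\cdot}\}.
\end{align*}
Define $Z_S$ and $\Lag_S$ in the same way, using $-\G_S$.

A pair $(z,y)$ lies in the radical of $\G_F$ exactly when one $\eta$ serves for both $z$ and $y$. Since $F$ is connected, $\eta$ is then determined up to a one-dimensional subspace. Hence
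\[
\nu(K)+1=\dim Z+\dim Z_S+\dim(\Lag\cap\Lag_S).
\]
The formula for $K'$ has $\bar\Lag$ in place of $\Lag$. We show that $\bar\Lag=\Lag$.

Let $O$ be a local factor of $\Gamma_3$. The $O$-part and the $\bar O$-part of $P_R$ have the same dimension, because $P_R$ is the reduction of an integral representation, which is rationally self-dual. The cokernel of
\[
P_R\oplus\Gamma_3\to P_R^*,\qquad (z,\eta)\mapsto\G_R(z,\cdot)-\ip{\eta}{\partial\,\cdot},
\]
is $Z^*$. Counting dimensions in the $O$-parts gives
\[
\dim\Lag_O=\dim O+\dim Z_{\bar O}-\dim Z_O .
\]
Now $Z$ embeds in the radical, so $\dim Z\le1$. Thus $x$ acts on $Z$ by $\pm1$, and $Z$ belongs to a self-conjugate factor. It follows that $\dim\Lag_O=\dim O$ for every $O$.

Write $O=\F_3[x]/(\pi^m)$ with $\pi$ irreducible. In a suitable basis of $O^2$ we have $\Lag_O=\pi^aO\oplus\pi^bO$ with $a+b=m$. Such a submodule is its own annihilator for the determinant pairing, so the same is true of $\Lag\subset\Gamma_3^2$.

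On the other hand, symmetry and invariance of $\G_R$ give $\bar v\eta'-\bar\eta v'=0$ for all $(v,\eta),(v',\eta')\in\Lag$. So $\bar\Lag$ annihilates $\Lag$ for the determinant pairing, and therefore $\bar\Lag=\Lag$.
\end{proof}

The stevedore knot $6_1$ and the square knot $Q$ are slice and have determinant $9$. Hence $6_1\#Q\sim Q\#Q$ by Theorem 3.1. But $\nu(6_1)=1$ and $\nu(Q)=2$, so no sequence of rotations joins $6_1$ to $Q$.

Finally, condition (c) of Theorem 4.1 is not a consequence of (a), (b) and the Tristram--Levine signatures. For a symmetric irreducible $p$ with $p(1)=\pm1$, let $K_p$ be a knot with cyclic Alexander module of order $p^2$ \cite{L1}, and let $J_p$ be a knot with Blanchfield form $\Hyp(p)$. Both are algebraically slice and have Alexander polynomial $p^2$, but their rational Alexander modules differ.

For $p=t^2-3t+1$, which is not rigid, Theorem 4.1 gives $K_p\approx J_p$.

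Now take $p=t^4-7t^3+13t^2-7t+1$. Then $t+t^{-1}=(7\pm\sqrt5)/2$, so $p$ has no root on the unit circle, and all Tristram--Levine signatures of both knots vanish. The element $(t-t^{-1})^2$ of $\Q(\sqrt5)$ has norm $29$, which is neither a square nor $5$ times a square. So the quartic field $\Q[t]/(p)$ is not Galois, and its maximal abelian subfield is $\Q(\sqrt5)$. The involution and complex conjugation both act trivially there. Thus $p$ is rigid, and $K_p\#J\not\sim_+J_p\#J$ for every knot $J$.

\end{document}
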